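\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fL}{\mathfrak L}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{On the Lebesgue--Nagell equation $x^2-D=y^p$ for positive $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $x^2-D=y^p$ has at most two primitive solutions for every non-square $D>0$ and every prime $p\geq 7$ which does not divide the class number of $\ZZ[\sqrt D]$. Under a regularity hypothesis of Kummer's type we also give a criterion for a known solution to be alone in its residue class modulo $p$. The first result rests on a gap principle between different Thue equations and on Pad\'e approximation, the second on Skolem's method and class field theory.
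\end{abstract}

\maketitle

\section{Introduction}

The modularity of $\QQ$-curves and the work of Ellenberg \cite{Ell} have led to the complete solution of several generalized Fermat equations $a^2+db^6=c^n$ with $d>0$, such as the case $d=3$ treated by Koutsianas \cite{Kou}. When the quadratic field is real much less is known, even for fixed $b$. In that case one has to deal with the Lebesgue--Nagell equation
\begin{equation}\label{eq:main}
x^2-D=y^p,
\end{equation}
where $D>0$ is not a square. We call an integer solution $(x,y)$ \textit{primitive} if $x>0$ and $\gcd(y,2D)=1$. The second condition is automatic when $p\geq3$, $D$ is squarefree and $D\not\equiv1\pmod 8$. We write $h(4D)$ for the order of $\Pic(\ZZ[\sqrt D])$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $D>0$ be a non-square integer and $p\geq7$ a prime. If $p\nmid h(4D)$, then \eqref{eq:main} has at most two primitive solutions. In general, if $\Pic(\ZZ[\sqrt D])$ has $p$-rank $r$, then there are at most $2(1+p+\dots+p^r)$ primitive solutions.
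\end{thm}

\begin{cor}
Let $p\geq7$ be a prime.
\begin{enumerate}
\item If $D=k^2\pm1>1$ and $p\nmid h(4D)$, then \eqref{eq:main} has at most one primitive solution besides the trivial one with $y=\mp1$.
\item Let $d>0$ be a non-square with $p\nmid h(4d)$, and let $b\geq1$ have no prime factor congruent to $0$ or $\pm1$ modulo $p$. Then $a^2-db^6=c^p$ has at most two solutions $(a,c)$ with $a>0$ and $\gcd(c,2db)=1$.
\end{enumerate}
\end{cor}

For the second part, the class number formula for orders gives $p\nmid h(4db^6)$.

For negative $D$ and $p\nmid h(4D)$, the solutions are determined by the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV}. For positive $D$ the fundamental unit blocks that argument, and \eqref{eq:main} splits into about $p$ Thue equations of degree $p$. The theorem of Bombieri and Schmidt \cite{BS} then gives $O(p^2)$ solutions, and even an absolute bound for each Thue equation gives only $O(p)$. The bound of Evertse and Silverman \cite{ES} for general superelliptic equations grows with $p$ and with the number of prime factors of $D$. We do not know of an earlier bound independent of both $D$ and $p$.

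Individual values of $D$ have received a lot of attention. The values $D=k^2\pm1$ are especially hard, because the trivial solution obstructs local arguments and the modular method \cite{BMS}. For $D=2$, Chen \cite{Chen} used a $\QQ$-curve to treat $p\equiv1,5,7,11\pmod{24}$, Katz and Pratt \cite{KP} reduced the problem to $17\leq p\leq911$, and Lombardo \cite{Lom} has recently brought interpolation determinants to bear on it. We claim nothing new for that equation. Our second result is aimed at the same obstruction for general $D$. It concerns the solutions which are congruent to a known one.

\begin{thm}\label{thm:kummer}
Let $D>1$ be squarefree, and let $p\geq5$ be a prime dividing neither $D$ nor the class number of $\QQ(\sqrt D,\zeta_p)$. Let $(x,y)$ be a primitive solution of \eqref{eq:main} with $p\nmid xy$. If $\left(\frac Dp\right)=-1$, assume also that
\begin{equation}\label{eq:nondeg}
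(x+\sqrt D)^{p^2-1}\not\equiv 1+\frac{4px\sqrt D}{y}\pmod{p^2}.
\end{equation}
Then no other primitive solution $(x_1,y_1)$ satisfies $y_1\equiv y\pmod p$.
\end{thm}

These results stop short of a complete resolution. We cannot exclude a second solution in Theorem \ref{thm:main}, nor remove the dependence on the class group.

To prove Theorem \ref{thm:main} we compare solutions of different Thue equations directly. A first solution, which may be trivial, forces the second one to be large in terms of $D$. The second one then serves as the starting point of the hypergeometric method of Thue and Siegel \cite{Sie} for all the Thue equations at once. The idea of letting one solution control a family of binomial equations appears over $\QQ$ in the work of Hyyr\"o \cite{Hy}. Theorem \ref{thm:kummer} is an instance of Skolem's method \cite{Sko}, in which an analogue of Kummer's lemma on units replaces the computation of a unit group. That lemma is close in spirit to the known propagation of $p$-rationality in $p$-extensions \cite{MN}.

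Section \ref{sec:prelim} attaches a class to each solution, and Section \ref{sec:gap} contains the gap principle. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} and Theorem \ref{thm:kummer} in Section \ref{sec:kummer}. Section \ref{sec:small} deals with the small values of $y$ which are left over in Section \ref{sec:proof}. Appendix \ref{sec:appendix} collects the facts on Pad\'e approximants. No computer calculation is needed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p\geq5$ is a prime, $K=\QQ(\sqrt D)\subset\mathbb R$, $\OO=\ZZ[\sqrt D]$ and $\delta=2\sqrt D$. A bar denotes conjugation in $K$. We will often use that
\begin{equation}\label{eq:liouville}
\theta-\bar\theta\in\delta\ZZ\qquad\text{for all }\theta\in\OO.
\end{equation}
For a primitive solution $(x,y)$ we put
\[
z=x+\sqrt D,\qquad t=z^{1/p},\qquad t'=\bar z^{1/p},
\]
where the roots are real. Then $z-\bar z=\delta$, $tt'=y$ and $t>\max(1,|t'|)$. For a solution $(x_i,y_i)$ we write $z_i,t_i,t_i'$.

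\begin{lem}\label{lem:ideal}
The elements $z,\bar z$ are coprime in $\OO$. The ideal $\fa=(z,y)$ satisfies $\fa\bar\fa=y\OO$ and $\fa^p=z\OO$.
\end{lem}

\begin{proof}
The ideal $(z,\bar z)$ contains the coprime integers $y^p$ and $4D$. Hence $\fa\bar\fa=y\cdot(y,z,\bar z)=y\OO$, and so $\fa^p\bar\fa^p=z\bar z\OO$. Since $\fa$ is coprime to $\bar z$ and $\bar\fa$ is coprime to $z$, we get $\fa^p=z\OO$.
\end{proof}

\begin{lem}\label{lem:notpower}
The number $z$ is not the $p$-th power of an algebraic integer $a+b\sqrt D$ with $a,b\in\frac12\ZZ$.
\end{lem}

\begin{proof}
We would have $a,b>0$, because $z>|\bar z|$. If $a,b\in\ZZ$, the coefficient of $\sqrt D$ in $(a+b\sqrt D)^p$ is at least $p$. Otherwise $D\geq5$, and this coefficient is at least $2^{-p}\sum_j\binom p{2j+1}5^j$, which is half the $p$-th Fibonacci number. In both cases it exceeds $1$.
\end{proof}

Let $S$ be the group of pairs $(w,\mathfrak b)$, with $w\in K^*$ and $\mathfrak b$ an invertible fractional ideal of $\OO$ such that $w\OO=\mathfrak b^p$, modulo the pairs $(\theta^p,\theta\OO)$. It is killed by $p$, and there is an exact sequence
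\[
1\longrightarrow\OO^*/\OO^{*p}\longrightarrow S\longrightarrow\Pic(\OO)[p]\longrightarrow1.
\]
Thus $S$ is an $\Fp$-vector space of dimension $r+1$. A primitive solution defines the class $[z]$ of the pair $(z,\fa)$. This class is non-zero by Lemma \ref{lem:notpower}, and $(\bar z,\bar\fa)$ represents $-[z]$ by Lemma \ref{lem:ideal}. We say that two primitive solutions are \textit{related} if their classes span the same line in $S$.

\section{The integer attached to two related solutions}\label{sec:gap}

In this section $(x_1,y_1)$ and $(x_2,y_2)$ are related primitive solutions with $x_1<x_2$.

\begin{lem}\label{lem:theta}
There are an integer $k$ with $1\leq k\leq(p-1)/2$, an ordering $(\lambda,\lambda')$ of $\{t_2,t_2'\}$ and an element $\theta\in\OO$ such that
\[
\theta=\lambda t_1^k,\qquad\bar\theta=\lambda't_1'^{\,k}.
\]
Moreover $|\theta-\bar\theta|\geq\delta$.
\end{lem}

\begin{proof}
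Choose $k$ in the given range with $k[z_1]\pm[z_2]=0$. Then one of the pairs $(z_1^kz_2,\fa_1^k\fa_2)$ and $(z_1^k\bar z_2,\fa_1^k\bar\fa_2)$ has the form $(\theta^p,\theta\OO)$. The ideal is integral, so $\theta\in\OO$. Taking real $p$-th roots gives the formulas.

Suppose that $\theta=\bar\theta$. As $z_i>|\bar z_i|$, we are in the second case, and $z_1^k\bar z_2=\bar z_1^kz_2$. By coprimality $z_2/z_1^k$ is a unit. It is positive and fixed by conjugation, so $z_2=z_1^k$. Comparing the coefficients of $\sqrt D$ gives $k=1$, contrary to $x_1<x_2$. We conclude by \eqref{eq:liouville}.
\end{proof}

\begin{lem}\label{lem:gap}
If $y_1>0$, then $t_2>z_1^{1-k/p}$.
\end{lem}

\begin{proof}
The numbers $t_i,t_i'$ are positive and $t_2'/t_2>t_1'/t_1$. Both $\theta$ and $\bar\theta$ lie between $t_2't_1'^{\,k}$ and $t_2t_1^k$. Since $k+1<p$, we have
\[
\delta\leq t_2t_1^k\left(1-(t_1'/t_1)^{k+1}\right)<t_2t_1^k\left(1-\frac{\bar z_1}{z_1}\right)=\frac{t_2t_1^k\,\delta}{z_1}.\qedhere
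\]
\end{proof}

We call a primitive solution \textit{large} if $y\geq3$ and
\begin{equation}\label{eq:large}
D<4(z/2)^{4/(p+1)}.
\end{equation}
We always have $z>2$, so for $p\geq7$ the inequality \eqref{eq:large} implies
\begin{equation}\label{eq:large7}
D^2<8z.
\end{equation}

\begin{prop}\label{prop:second}
If $p\geq7$, then $(x_2,y_2)$ is large.
\end{prop}

\begin{proof}
If $y_1>0$, then $z_1>\delta$ and Lemma \ref{lem:gap} gives $t_2>\delta^{(p+1)/2p}$. If $y_1<0$, then $z_1<\delta$ and Lemma \ref{lem:theta} gives
\[
\delta\leq2t_2t_1^k<2t_2\,\delta^{(p-1)/2p}.
\]
In both cases $\delta^{(p+1)/2}<2^pz_2$, which is \eqref{eq:large}.

The integers $y_1<y_2$ are odd. Suppose that $y_2\leq1$. Then $z_2<2\sqrt{D+1}$, and \eqref{eq:large7} gives $D\leq6$. On the other hand $(y_1,y_2)\neq(-1,1)$, because two squares do not differ by $2$. So $y_1\leq-3$ and $D>3^p$, a contradiction.
\end{proof}

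\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
The space $S$ contains $1+p+\dots+p^r$ lines, so it is enough to exclude three related solutions with $x_1<x_2<x_3$. By Proposition \ref{prop:second} the middle one would be large. This contradicts Proposition \ref{prop:third} below.
\end{proof}

\begin{prop}\label{prop:third}
Let $p\geq7$ and let $(x,y)$ be a large solution. Then no primitive solution $(x_3,y_3)$ with $x_3>x$ is related to it.
\end{prop}

\begin{proof}
We define
\begin{equation}\label{eq:EQ}
\varpi=p^{p/(p-1)},\qquad E=\frac{\bar z}{\varpi D},\qquad Q=4\varpi z.
\end{equation}
In Lemma \ref{lem:numerical} we check that every large solution satisfies
\begin{equation}\label{eq:numerical}
E^{p-1}\geq Q,\qquad \bar z^{(p-1)/2}\geq2Q^2.
\end{equation}
In particular $E>1$.

Suppose that $(x_3,y_3)$ exists. We apply Lemma \ref{lem:theta} to $(x,y)$ and $(x_3,y_3)$, and put $\nu=k/p<1/2$. Thus $\theta=\lambda z^\nu$ and $\bar\theta=\lambda'\bar z^\nu$, where $\{\lambda,\lambda'\}=\{t_3,t_3'\}$. Let $P_m$ be the polynomials of Lemma \ref{lem:pade} for this $\nu$, and set
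\[
\Sigma_m=\theta P_m(z,\bar z)-\bar\theta P_m(\bar z,z).
\]
By Lemma \ref{lem:pade}(4) and \eqref{eq:liouville}, either $\Sigma_m=0$ or $|\Sigma_m|\geq\delta\varpi^{-m}$. By Lemma \ref{lem:pade}(3), two consecutive $\Sigma_m$ cannot both vanish.

For an upper bound we write
\[
\Sigma_m=\lambda\left(z^\nu P_m(z,\bar z)-\bar z^\nu P_m(\bar z,z)\right)+(\lambda-\lambda')\,\bar z^\nu P_m(\bar z,z).
\]
From $z-\bar z=t_3^p-t_3'^{\,p}=\delta$ we get
\[
(\sqrt z-\sqrt{\bar z})^2\leq\frac D{\bar z},\qquad z^\nu-\bar z^\nu\leq\frac\delta2\,\bar z^{\nu-1},\qquad|\lambda-\lambda'|\leq\delta\,t_3^{1-p}.
\]
Together with parts (1) and (2) of Lemma \ref{lem:pade}, this shows that
\begin{equation}\label{eq:key}
1\leq\frac12\,t_3\,\bar z^{\nu-1}E^{-m}+Q^m\,\bar z^\nu\,t_3^{1-p}\qquad\text{whenever }\Sigma_m\neq0.
\end{equation}

By Lemma \ref{lem:gap} we have $t_3>\bar z^{1-\nu}$. Hence there is an integer $n\geq1$ with
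\[
E^{n-1}\bar z^{1-\nu}<t_3\leq E^n\bar z^{1-\nu}.
\]
Choose $m\in\{n,n+1\}$ with $\Sigma_m\neq0$. The first term on the right of \eqref{eq:key} is at most $1/2$, so $t_3^{p-1}\leq2Q^{n+1}\bar z^\nu$. The lower bound for $t_3$ now gives
\[
E^{(p-1)(n-1)}\,\bar z^{\,p-1-k}<2Q^{n+1}.
\]
Since $p-1-k\geq(p-1)/2$, this contradicts \eqref{eq:numerical}.
\end{proof}

\section{Eliminating the congruent solutions}\label{sec:kummer}

In this section we prove Theorem \ref{thm:kummer}, and we assume its hypotheses. Let $\zeta=\zeta_p$ and $K_1=K(\zeta)$. Since $[K_1:K]$ is prime to $p$, the class number of $K$ is prime to $p$. Let $\gamma>1$ generate the totally positive units of $K$, and let $\xi=\gamma^{1/p}$ be the real root.

The field $F=K_1(\xi)$ is Galois over $\QQ$. The group $G=\Gal(F/K_1)=\langle\sigma\rangle$ has order $p$, and $\Delta=\Gal(F/K(\xi))\cong\Gal(K_1/K)$ acts on it through the mod $p$ cyclotomic character $\omega$, which has order $p-1$. Let $\tau$ be the automorphism of $F$ given by
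\[
\tau(\sqrt D)=-\sqrt D,\qquad\tau(\xi)=\xi^{-1},\qquad\tau(\zeta)=\zeta.
\]
Then $\tau\sigma\tau^{-1}=\sigma^{-1}$. We denote by $L$ the fixed field of $\tau$ in $K(\xi)$. It has degree $p$ over $\QQ$.

We fix a prime $\fp\mid p$ of $K$, and let $\OO_\fp$ be the ring of integers of $K_\fp$. Write $\gamma=\xi_0^p(1+pq)$ with $\xi_0$ a root of unity and $q\in\OO_\fp$. If $p\mid q$, then $\gamma$ is a $p$-th power at $\fp$, and also at $\bar\fp$ because $\bar\gamma=\gamma^{-1}$. Then $F/K_1$ is unramified, contrary to the hypothesis on the class number. So $q$ is a unit.

It follows that $\pi=\xi/\xi_0-1$ satisfies the Eisenstein equation $(1+\pi)^p=1+pq$. The completion $M=K_\fp(\pi)$ of $K(\xi)$ is totally ramified of degree $p$ over $K_\fp$, with uniformizer $\pi$. It does not contain $\zeta$, so $p$-th roots in $M$ are unique. Put $U^i=1+\pi^i\OO_M$. The logarithm shows that $(U^2)^p=U^{p+2}$. For $a\in\OO_\fp$ we have
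\begin{equation}\label{eq:local}
\pi^p\equiv p(q-\pi),\qquad(1+a\pi)^p\equiv1+p\left(a^pq+(a-a^p)\pi\right)\pmod{\pi^{p+2}}.
\end{equation}
In particular $U^p\subset U^{p+1}M^{*p}$.

\begin{prop}\label{prop:kummer}
A unit $u$ of $L$ which lies in $U^p$ is a $p$-th power in $L$.
\end{prop}

\begin{proof}
Suppose not. Since $[F:L]$ is prime to $p$, $u$ is not a $p$-th power in $F$. Put $u_i=u^{(\sigma-1)^i}$. Modulo $p$ the operator $(\sigma-1)^{p-1}$ is the norm, and the norm of $u$ is $\pm1$. So there is a largest $j\leq p-2$ with $u_j\notin F^{*p}$. The class of $u_j$ in $F^*/F^{*p}$ is fixed by $\sigma$, and $\Delta$ acts on it through $\omega^j$. Hence $F'=F(u_j^{1/p})$ is Galois over $K$, the group $A=\Gal(F'/K_1)$ is abelian of order $p^2$, and $\Delta$ acts on $\Gal(F'/F)$ through $\omega^{1-j}$. The extension $F'/K_1$ is unramified outside $p$.

Assume first that $j\geq1$. Let $\fP$ be the prime of $F$ above $\fp$, so that $v_\fP(\pi)=p-1$ and $v_\fP(1-\zeta)=p$. As $u\in U^{p+1}M^{*p}$, we have $u\equiv1\pmod{\fP^{p^2-1}}$ up to a local $p$-th power. The element $\sigma$ lies in the wild inertia group, so it acts trivially on $\fP^{p^2-1}/\fP^{p^2}$. Therefore $u_j\equiv1\pmod{(1-\zeta)^p}$ up to a local $p$-th power, and $F'/F$ is unramified at $\fP$. The same holds at $\tau\fP$, because $\tau u=u$.

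Thus the inertia subgroups of $A$ at the primes above $p$ map isomorphically onto $G$. Each of them is stable under $\Delta$, since $K_1/K$ is totally ramified above $p$, so $\Delta$ acts on each through $\omega$. They generate $A$, since $p$ does not divide the class number of $K_1$. Hence $\omega^{1-j}=\omega$, which is false for $1\leq j\leq p-2$.

Now assume that $j=0$. Then $F'$ is Galois over $\QQ$, and $\tau$ acts by $-1$ on $G$ and trivially on $\Gal(F'/F)$. The fixed field of the minus part of $A$ is therefore a field $K_1(c^{1/p})$ which is Galois over $\QQ$, with $c\in K_1^*\cap uF^{*p}$. The line spanned by $c$ in $K_1^*/K_1^{*p}$ is Galois stable and embeds in $F^*/F^{*p}$, where it is fixed pointwise. So we may take $c\in\QQ^*$, and then $u/c\in L^{*p}$.

The ramification indices of $F/\QQ$ outside $p$ are at most $2$, and $u$ is a unit. So we may even take $c=p^i$, where $p\nmid i$. It follows that $p\in U^2M^{*p}$, and then $1-\pi/q\in U^2M^{*p}$ by \eqref{eq:local}. This is impossible, because a $p$-th power in $U^1$ lies in $U^2$.
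\end{proof}

For a primitive solution we can write $z=\gamma^s\alpha^p$ with $\alpha\in\OO_K$, and $p\nmid s$ by Lemma \ref{lem:notpower}. Then $t=\xi^s\alpha$ and $t'=\xi^{-s}\bar\alpha$ lie in $K(\xi)$ and are interchanged by $\tau$.

\begin{lem}\label{lem:unit}
For any two primitive solutions $(x,y)$ and $(x_1,y_1)$, the number $\eta=(t_1-t_1')/(t-t')$ is a unit of $L$.
\end{lem}

\begin{proof}
Clearly $\tau\eta=\eta$. We show that the ideal generated by $t-t'$ in $F$ does not depend on the solution. We have $\prod_{i=0}^{p-1}(t-\zeta^it')=\delta$. Let $\fL$ be a prime of $F$ dividing $\delta$. It does not divide $py$, so it divides exactly one of the factors, and $v_\fL(t-t')$ is $0$ or $v_\fL(\delta)$.

The prime of $K$ below $\fL$ is ramified or lies above $2$. Hence the sixth powers of the norm one elements $\gamma$ and $\alpha/\bar\alpha$ are $1$ modulo $\fL$. Both $t/t'=\xi^{2s}\alpha/\bar\alpha$ and $\xi^6$ are $p$-th roots of unity modulo $\fL$, and $p\nmid6s$. So $\fL$ divides $t-t'$ if and only if $\xi^6\equiv1\pmod\fL$. This condition does not involve the solution.
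\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kummer}]
Let $(x_1,y_1)$ be another primitive solution with $y_1\equiv y\pmod p$. Then $x_1^2\equiv x^2\pmod{p^2}$. Changing the sign of $x_1$ does not change $t_1-t_1'$. So we may write $x_1=x+\kappa p^{m+1}$ with $m\geq1$ and $p\nmid\kappa$.

In $M$, the quotient $t_1/t$ is the unique $p$-th root of $1+\kappa p^{m+1}/z$. Hence $t_1/t\equiv1+\kappa p^m/z\pmod{p^{2m}}$, and similarly for $t_1'/t'$. This gives
\[
\eta\equiv1+\kappa p^mc\pmod{p^{2m}},\qquad c=\frac{t/z-t'/\bar z}{t-t'}=\frac{x-Y\sqrt D}{y^p},\qquad Y=\frac{t+t'}{t-t'}.
\]
The quotient $t/t'$ is $(1+\pi)^{2s}$ times a unit of $\OO_\fp$. Therefore $Y\equiv Y_0+s(1-Y_0^2)\pi\pmod{\pi^2}$ for some $Y_0\in\OO_\fp$. Put $\chi=\left(\frac Dp\right)$. From $Y_0^p\equiv(z+\bar z)/(z-\bar z)$ we get $Y_0\equiv\chi x/\sqrt D\pmod p$, and so
\begin{equation}\label{eq:c}
c\equiv\frac{(1-\chi)x}{y}+\frac s{\sqrt D}\,\pi\pmod{\pi^2}.
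\end{equation}

Let $\eta_1=\exp(p^{1-m}\log\eta)\in U^p$. Then $\eta=\eta_1^{p^{m-1}}$ and $\eta_1\equiv1+\kappa pc\pmod{p^2}$. Starting from Lemma \ref{lem:unit}, we apply Proposition \ref{prop:kummer} successively to $\eta_1^{p^{m-1}},\dots,\eta_1^p,\eta_1$. By uniqueness of $p$-th roots in $M$, each of these is a unit of $L$, and $\eta_1=v^p$ for some $v\in U^1$.

Write $v\equiv1+a\pi\pmod{\pi^2}$ with $a\in\OO_\fp$. Comparing \eqref{eq:local} with \eqref{eq:c}, we find
\[
a^pq\equiv\frac{\kappa(1-\chi)x}y,\qquad a-a^p\equiv\frac{\kappa s}{\sqrt D}\pmod p.
\]
If $\chi=1$, then $a^p\equiv a$, which contradicts $p\nmid\kappa s$. If $\chi=-1$, then $q^p\equiv-q$ because $\gamma\bar\gamma=1$. The first congruence gives $a\equiv-a^p\equiv-2\kappa x/(qy)$, and the second one becomes $sq\equiv-4x\sqrt D/y$. Since $z^{p^2-1}\equiv1-psq\pmod{p^2}$, this contradicts \eqref{eq:nondeg}.
\end{proof}

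\section{The remaining small values}\label{sec:small}

It remains to verify \eqref{eq:numerical}. We first remove a few pairs $(y,p)$.

\begin{lem}\label{lem:small}
Let $(x,y)$ be a large solution. If $p=7$, then $y\geq31$. If $p=11$ or $13$, then $y\geq5$.
\end{lem}

\begin{proof}
By \eqref{eq:large7} we have $D^2<8(x+\sqrt D)<16x$. Also $x\geq47$, because $x^2>3^7$. So $D<2x-1$, that is, $(x-1)^2<y^p<x^2$. Hence $y$ is not a square, and $x$ and $D$ are determined by $y^p$. The odd values of $y$ in question give the following table.
\[
\begin{array}{c|r|r||c|r|r}
y^p&x&D&y^p&x&D\\\hline
3^7&47&22&19^7&29898&18665\\
5^7&280&275&21^7&42440&65059\\
7^7&908&921&23^7&58351&13754\\
11^7&4415&5054&27^7&102276&26973\\
13^7&7922&9567&29^7&131339&56612\\
15^7&13072&17809&3^{11}&421&94\\
17^7&20257&7376&3^{13}&1263&846
\end{array}
\]
For $3^7$ we have $D^2=484>8(47+\sqrt{22})$. In all the other cases $D^2>16x$.
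\end{proof}

\begin{lem}\label{lem:numerical}
If $p\geq7$, every large solution satisfies \eqref{eq:numerical}.
\end{lem}

\begin{proof}
We use $z>y^{p/2}$ and Lemma \ref{lem:small}.

\textit{Case $p=7$.} Here $z^2>31^7>2.7\cdot10^{10}$, $\varpi<9.7$ and $D<2.83z^{1/2}$. Thus $\bar z=z-2\sqrt D>0.999z$, and
\[
E>\frac{z^{1/2}}{27.5},\qquad Q<38.8z.
\]
Since $38.8\cdot27.5^6<1.7\cdot10^{10}<z^2$, we get $E^6>Q$. Moreover $2Q^2<3011z^2<\bar z^3$.

\textit{Case $p\geq11$.} Here $z>\min(5^{11/2},3^{17/2})>6900$, so $z^{1/3}>19$. We claim that $\varpi<z^{1/3}$. For $p=11,13$ we have $\varpi<17$, and for $p\geq17$ we have $\varpi<1.2p<3^{p/6}<z^{1/3}$. By \eqref{eq:large} we have $D<3.2z^{1/3}$, so $\bar z>0.99z$. Therefore
\[
E>0.3z^{1/3}>z^{1/6},\qquad Q<4z^{4/3}<z^{5/3}.
\]
It follows that $E^{p-1}\geq E^{10}>Q$ and $\bar z^{(p-1)/2}\geq\bar z^5>2Q^2$.
\end{proof}

\appendix
\section{Pad\'e approximants}\label{sec:appendix}

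The following facts are classical, see \cite{Sie}. We include a proof in our normalization.

\begin{lem}\label{lem:pade}
Let $\nu=k/p$ with $0<k<p$, and for $m\geq0$ put
\[
P_m(X,Y)=\sum_{j=0}^m\binom{m-\nu}j\binom{m+\nu}{m-j}X^jY^{m-j}.
\]
For real numbers $X>Y>0$ the following hold.
\begin{enumerate}
\item $0<P_m(Y,X)\leq(4X)^m$.
\item $0<X^\nu P_m(X,Y)-Y^\nu P_m(Y,X)\leq(\sqrt X-\sqrt Y)^{2m}(X^\nu-Y^\nu)$.
\item $P_m(X,Y)P_{m+1}(Y,X)\neq P_{m+1}(X,Y)P_m(Y,X)$.
\item The coefficients of $P_m$ have a common denominator at most $p^{mp/(p-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficients of $P_m$ are positive and add up to $\binom{2m}m$, which gives (1). For $a\in\ZZ$, the number $\binom{a/p}j$ is integral at all primes other than $p$, and its denominator divides $p^{j+v_p(j!)}$. So $p^{m+v_p(m!)}$ is a common denominator, which gives (4).

By homogeneity we may assume $Y=1$. Put
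\[
R_m(X)=X^\nu P_m(X,1)-P_m(1,X),\qquad C_m=\nu\prod_{i=1}^m(i^2-\nu^2).
\]
Let $N=\{0,1,\dots,m\}\cup\{\nu,\nu+1,\dots,\nu+m\}$. A comparison of coefficients shows that
\[
R_m(X)=C_m\sum_{e\in N}\frac{X^e}{\prod_{e'\in N,\,e'\neq e}(e-e')}.
\]
The sum is a divided difference of $e\mapsto X^e$ at $2m+2$ nodes. Expanding in powers of $\log X$, we see that $R_m$ vanishes at $X=1$ to order exactly $2m+1$.

The derivative $R_m^{(m+1)}$ is $X^{\nu-m-1}$ times a polynomial of degree $m$ with leading coefficient $C_m/m!$. This polynomial vanishes to order $m$ at $1$, so it equals $C_m(X-1)^m/m!$. Taylor's formula gives
\[
R_m(X)=\frac{C_m}{m!^2}\int_1^X\left(\frac{(X-w)(w-1)}w\right)^mw^{\nu-1}\,dw.
\]
We have $0<C_m/m!^2\leq\nu$ and $(X-w)(w-1)/w\leq(\sqrt X-1)^2$, and (2) follows.

Finally, the difference of the two sides in (3) is a polynomial in $X$ of degree at most $2m+1$. It equals
\[
X^{-\nu}\left(R_m(X)P_{m+1}(1,X)-R_{m+1}(X)P_m(1,X)\right),
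\]
so it vanishes at $1$ to order exactly $2m+1$. Hence it is a non-zero multiple of $(X-1)^{2m+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} Yu. Bilu, G. Hanrot and P. M. Voutier, \emph{Existence of primitive divisors of Lucas and Lehmer numbers}, J. Reine Angew. Math. 539 (2001), 75--122.

\bibitem{BS} E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. 88 (1987), 69--81.

\bibitem{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, \emph{Classical and modular approaches to exponential Diophantine equations II. The Lebesgue--Nagell equation}, Compos. Math. 142 (2006), 31--62.

\bibitem{Chen} I. Chen, \emph{On the equations $a^2-2b^6=c^p$ and $a^2-2=c^p$}, LMS J. Comput. Math. 15 (2012), 158--171.

\bibitem{Ell} J. S. Ellenberg, \emph{Galois representations attached to $\QQ$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004), 763--787.

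\bibitem{ES} J.-H. Evertse and J. H. Silverman, \emph{Uniform bounds for the number of solutions to $Y^n=f(X)$}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 237--248.

\bibitem{Hy} S. Hyyr\"o, \emph{\"Uber die Gleichung $ax^n-by^n=z$ und das Catalansche Problem}, Ann. Acad. Sci. Fenn. Ser. A I, no. 355 (1964).

\bibitem{KP} E. Katz and K. Pratt, \emph{On the Lebesgue--Nagell equation $x^2-2=y^p$}, arXiv:2507.12397.

\bibitem{Kou} A. Koutsianas, \emph{On the generalized Fermat equation $a^2+3b^6=c^n$}, arXiv preprint, 2018.

\bibitem{Lom} D. Lombardo, \emph{Interpolation determinants and the Lebesgue--Nagell equation $a^2-D=b^p$}, arXiv:2609.23899.

\bibitem{MN} A. Movahhedi and T. Nguyen Quang Do, \emph{Sur l'arithm\'etique des corps de nombres $p$-rationnels}, S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Progr. Math. 81, Birkh\"auser, 1990, 155--200.

\bibitem{Sie} C. L. Siegel, \emph{Die Gleichung $ax^n-by^n=c$}, Math. Ann. 114 (1937), 57--68.

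\bibitem{Sko} Th. Skolem, \emph{Ein Verfahren zur Behandlung gewisser exponentialer Gleichungen und diophantischer Gleichungen}, 8. Skand. Mat. Kongr., Stockholm, 1934, 163--188.

\end{thebibliography}

\end{document}
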